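\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\KMF}{KMF}
\DeclareMathOperator{\DMF}{DMF}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
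\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Koszul complexes and thick submodules of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hirano's theorem that the thick $\otimes$-submodules of the derived matrix factorization category $\DMF(X,L,W)$ correspond to the specialization-closed subsets of the relative singular locus $\Sing(X_0/X)$. The tensor nilpotence theorem is replaced by one explicit homotopy on a Koszul complex and one Noetherian induction. All factorizations that occur are locally free of finite rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Hopkins \cite{hop}, Neeman \cite{nee} and Thomason \cite{tho} showed that thick tensor ideals of perfect complexes are determined by their supports. Takahashi \cite{tak} and Stevenson \cite{ste} obtained similar classifications for hypersurface singularities. Hirano \cite{hir} then treated matrix factorizations on a scheme that need be neither affine nor regular. Analogues for curved modules over graded rings are due to Briggs \cite[Appendix]{wal} and to Liu and Pollitz \cite{lp}. As far as we know, Hirano's original argument is the only proof of his theorem in its full generality.

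That argument follows Thomason's and rests on a tensor nilpotence theorem \cite[Section 4]{hir}. The nilpotence theorem is first reduced to the affine case by a Mayer--Vietoris sequence in the coderived category of factorizations by arbitrary $\cO_X$-modules. It is then reduced to rings of finite dimension, then to reduced rings, and is finally proved by induction on the dimension. This requires embedding theorems between several derived categories of factorizations, as in \cite{ep}. The purpose of this paper is to remove all of these steps.

\subsection{Relative singular locus}
Let $X$ be a Noetherian scheme, $L$ a line bundle on $X$, and $W\in\Gamma(X,L)$ a section with zero scheme $i\colon X_0\hookrightarrow X$. Following \cite{hir}, a point $p\in X_0$ belongs to the \emph{relative singular locus} $\Sing(X_0/X)$ if there is a coherent sheaf $N$ on $X_0$ such that $i_*N$ is perfect on $X$ but $N_p$ is not perfect over $\cO_{X_0,p}$.

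\subsection{Main result}
A thick subcategory of $\DMF(X,L,W)$ is a \emph{$\otimes$-submodule} if it is stable under tensoring with the objects of $\DMF(X,L,0)$. For a subset $Y\subseteq X$ and a subcategory $\cT\subseteq\DMF(X,L,W)$, put
\[
\sigma(Y):=\{\,E\in\DMF(X,L,W)\mid \Supp(E)\subseteq Y\,\},\qquad
\tau(\cT):=\bigcup_{E\in\cT}\Supp(E).
\]

\begin{thm}[{Hirano \cite[Theorem 1.1]{hir}}]\label{main}
Let $X$ be a Noetherian scheme with an ample family of line bundles, and let $W\in\Gamma(X,L)$ be a non-zero-divisor. Then $\sigma$ and $\tau$ are mutually inverse bijections
\[
\left\{\begin{array}{c}\text{unions of closed}\\ \text{subsets of }\Sing(X_0/X)\end{array}\right\}
\ \longleftrightarrow\
\left\{\begin{array}{c}\text{thick $\otimes$-submodules}\\ \text{of }\DMF(X,L,W)\end{array}\right\}.
\]
\end{thm}

In \cite{hir} the scheme is also assumed to be separated, which we do not need.

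The key observation is Lemma \ref{koszul}. After tensoring with the Koszul complex $K$ on $x_1,\dots,x_r$, a morphism with entries in $(x_1,\dots,x_r)$ is homotopic to one that raises the exterior degree. A composite of $r+1$ such morphisms therefore vanishes. Now suppose that $E\notin\cT$ although $\Supp(E)\subseteq\tau(\cT)$. We choose a Koszul complex $K$ of minimal support with $K\otimes E\notin\cT$. The lemma, applied at a generic point of that support, leads to a morphism out of $K\otimes E$ that is both zero and invertible modulo $\cT$, which is absurd.

Beyond the construction of $\DMF(X,L,W)$ and its tensor action, the proof uses only textbook facts about coherent sheaves, projective dimension and Verdier quotients.

Several ingredients have precedents. The use of duality to produce a morphism that vanishes on a fiber comes from \cite{hop,nee,tho} and appears in \cite[Proposition 5.5]{hir}. Iterating it gives a ghost tower of the kind studied in \cite{chr}. Representatives with coefficients in given ideals are multiplied in the proof of tensor nilpotence by Carlson and Iyengar \cite[Theorem 3.3]{ci}. For perfect complexes, Stevenson \cite{notes} has proved Thomason's theorem without tensor nilpotence, using Koszul complexes and central localization. Our argument works with explicit homotopies, which suits factorizations on singular schemes, where an acyclic factorization of $0$ need not vanish. Finally, Section \ref{sec:sing} is a direct version of the part of the theorems of Eisenbud \cite{eis} and Orlov \cite{orl} that is needed here.

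\subsection{Plan of the paper}
Section \ref{sec:mf} fixes notation and collects elementary facts on supports. Section \ref{sec:sing} identifies the relative singular locus with the union of all supports. Section \ref{sec:nil} contains two lemmas on null-homotopies, from which Theorem \ref{main} is deduced in Section \ref{sec:class}. Section \ref{sec:spc} derives the description of the spectrum.

\section{Derived matrix factorizations}\label{sec:mf}

Throughout, $X$ is a Noetherian scheme with an ample family of line bundles. Thus the non-vanishing loci $X_f$ of global sections $f$ of line bundles form a basis of the topology. Vector bundles have finite rank. Ampleness is used only through the following standard fact.

\begin{lem}\label{ample}
Every coherent sheaf $N$ on $X$ is a quotient of a finite direct sum of line bundles.
\end{lem}

\begin{proof}
A germ of $N$ at $p$ is represented by a section over some $X_f\ni p$, where $f$ is a section of a line bundle $M$. After multiplication by some $f^n$, this section extends to a global section of $N\otimes M^{\otimes n}$ \cite[Lemma II.5.14]{har}. So the germ lies in the image of a map $M^{\otimes -n}\to N$. Hence $N$ is the sum of the images of line bundles, and finitely many suffice because $X$ is Noetherian.
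\end{proof}

\subsection{The categories}
A \emph{matrix factorization} of $W$ is a diagram of vector bundles
\[
E=\bigl(E_1\xrightarrow{\varphi_1}E_0\xrightarrow{\varphi_0}E_1\otimes L\bigr),\qquad
\varphi_0\varphi_1=W,\quad(\varphi_1\otimes L)\varphi_0=W.
\]
Let $\cA:=\bigoplus_{n\in\mathbb Z}L^{\otimes n}$, with $L$ in degree $2$. We view $E$ as the graded $\cA$-module with $E^{2n}=E_0\otimes L^{\otimes n}$ and $E^{2n-1}=E_1\otimes L^{\otimes n}$. The maps $\varphi_0,\varphi_1$ define an $\cA$-linear map $d$ of degree $1$ with $d^2=W$.

For matrix factorizations $E,F$ of $W$, let $\sHom^n(E,F)$ be the vector bundle of $\cA$-linear maps of degree $n$, and put
\[
Dv:=d\circ v-(-1)^nv\circ d\qquad\text{for }v\in\sHom^n(E,F).
\]
A \emph{morphism} is a global section $u$ of degree $0$ with $Du=0$. It is \emph{null-homotopic} if $u=Dh$ for a global section $h$ of degree $-1$. This defines the category $\MF(X,L,W)$ and its homotopy category $\KMF(X,L,W)$, which is triangulated by the usual shift and mapping cone.

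The category $\DMF(X,L,W)$ is the Verdier quotient of $\KMF(X,L,W)$ by the thick subcategory generated by the totalizations of short exact sequences \cite{ep,orl}. In particular, its objects are matrix factorizations, and short exact sequences give distinguished triangles in it.

\subsection{Tensor products and sheaf Homs}
For $C\in\MF(X,L,V)$ and $E\in\MF(X,L,W)$, the module $C\otimes E:=C\otimes_\cA E$ with
\[
d(c\otimes e)=dc\otimes e+(-1)^{|c|}c\otimes de
\]
is a matrix factorization of $V+W$. This product respects homotopies, cones and short exact sequences. For $E,F\in\MF(X,L,W)$, the pair $(\sHom(F,E),D)$ is a matrix factorization of $0$, and evaluation is a morphism
\[
\ev\colon\sHom(F,E)\otimes F\longrightarrow E.
\]
A bounded complex $K$ of vector bundles is regarded as the factorization $K\otimes_{\cO_X}\cA$ of $0$.

\subsection{Supports}
When working at a point $p\in X$, we trivialize the stalks of the line bundles involved. We write $E_p$ for the stalk of $E$ and $E(p):=E_p\otimes k(p)$ for its fiber. If $p\in X_0$, then $E(p)$ is a $2$-periodic complex of vector spaces. It is therefore the direct sum of its cohomology $H(E(p))$ and a contractible complex.

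\begin{dfn}
(1) The \emph{support} $\Supp(E)$ is the set of $p\in X$ such that $E_p$ is not contractible.

(2) Let $I\subseteq\cO_{X,p}$ be an ideal. A morphism of matrix factorizations over $\cO_{X,p}$ is \emph{$I$-small} if it is homotopic to a morphism all of whose matrix entries lie in $I$.
\end{dfn}

The composite of an $I$-small and a $J$-small morphism is $IJ$-small.

\begin{lem}\label{fiber}
$(1)$ If $u$ is a morphism and $u(p)$ is null-homotopic, then $u_p$ is $\m_p$-small.

$(2)$ The set $\Supp(E)$ is closed in $X$ and equals $\{\,p\in X_0\mid H(E(p))\neq0\,\}$.
\end{lem}

\begin{proof}
(1) Lift a null-homotopy of $u(p)$ to a map $h$ over $\cO_{X,p}$. Then $u_p-Dh$ has entries in $\m_p$.

(2) The set $\Supp(E)$ is the support of the section $\id_E$ of the sheaf $\sHom^0(E,E)/D\sHom^{-1}(E,E)$, so it is closed. If $p\notin X_0$, then $E_p$ is contracted by the homotopy that is $W^{-1}d$ in even degrees and $0$ in odd degrees.

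Let $p\in X_0$. If $E_p$ is contractible, then $H(E(p))=0$. Conversely, if $H(E(p))=0$, then by (1) some $\id-Dh$ has entries in $\m_p$. So $Dh$ is a null-homotopic automorphism of $E_p$, and $E_p$ is contractible.
\end{proof}

Short exact sequences of vector bundles stay exact on fibers. Hence, for $p\in X_0$, the cohomological functor $E\mapsto H(E(p))$ descends to $\DMF(X,L,W)$. Moreover, the K\"unneth formula over $k(p)$ gives
\begin{equation}\label{kunneth}
\Supp(C\otimes E)=\Supp(C)\cap\Supp(E)\qquad\text{for }C\in\MF(X,L,0).
\end{equation}
It follows that $\sigma(Y)$ is a thick $\otimes$-submodule for every subset $Y\subseteq X$.

\subsection{Koszul complexes}
By a \emph{list} we mean a finite sequence $\bs=(s_1,\dots,s_r)$ of maps $s_j\colon M_j\to\cO_X$ from line bundles. Let $Z(\bs)\subseteq X$ be their common zero set, and let
\[
K(\bs):=\Cone(s_1)\otimes\dots\otimes\Cone(s_r)
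\]
be their Koszul complex. The empty list gives $Z(\bs)=X$ and $K(\bs)=\cO_X$.

\begin{lem}\label{lists}
$(1)$ We have $\Supp(K(\bs))=Z(\bs)$, and every closed subset of $X$ has this form.

$(2)$ If $Z(\bs)=\emptyset$, then $K(\bs)\otimes E=0$ in $\DMF(X,L,W)$ for every $E$.
\end{lem}

\begin{proof}
(1) At a point of $Z(\bs)$, the fiber of $K(\bs)$ is non-zero and has zero differential. At any other point, one of the factors $\Cone(s_j)$ has contractible stalk. For the second assertion, apply Lemma \ref{ample} to an ideal sheaf.

(2) The bounded complex $K(\bs)$ is exact, so its sheaves of cycles $B^n$ are vector bundles, by descending induction on $n$. The canonical truncations filter $K(\bs)$ with quotients $(B^n\xrightarrow{\id}B^n)$. Thus $K(\bs)\otimes E$ is an iterated extension of contractible matrix factorizations.
\end{proof}

\section{Relative singular locus and supports}\label{sec:sing}

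In \cite[Proposition 3.5]{hir}, the next statement is deduced from the embedding of $\DMF(X,L,W)$ into the singularity category of $X_0$. Since it concerns only objects, it can be checked directly.

\begin{prop}\label{sing}
If $W$ is a non-zero-divisor, then $\Sing(X_0/X)=\bigcup_{E\in\MF(X,L,W)}\Supp(E)$.
\end{prop}

\begin{proof}
Let $E\in\MF(X,L,W)$. The sheaf $N_E:=\Cok(\varphi_1)$ is killed by $W$, so it is a coherent sheaf on $X_0$. It is perfect on $X$, since $\varphi_1$ is injective. For $p\in X_0$, write $\overline{E}_j:=(E_j)_p/W(E_j)_p$. Then
\[
\cdots\xrightarrow{\varphi_1}\overline E_0\xrightarrow{\varphi_0}\overline E_1\xrightarrow{\varphi_1}\overline E_0\longrightarrow (N_E)_p\longrightarrow0
\]
is a free resolution over $\cO_{X_0,p}$. Indeed, $\varphi_1a=Wb=\varphi_1\varphi_0b$ implies $a=\varphi_0b$, and likewise with the indices exchanged. So the groups $\Tor_n^{\cO_{X_0,p}}((N_E)_p,k(p))$ for $n\geq1$ are the two cohomology groups of $E(p)$, repeated periodically. By Lemma \ref{fiber}(2),
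\begin{equation}\label{perf}
p\in\Supp(E)\iff (N_E)_p\text{ is not perfect over }\cO_{X_0,p}.
\end{equation}
This proves the inclusion $\supseteq$.

For a coherent sheaf $N$ on $X_0$, let $\pd N$ be the supremum of the projective dimensions of the stalks of $i_*N$ over the local rings of $X$. As $X$ is quasi-compact, $\pd N<\infty$ if and only if $i_*N$ is perfect. Given $p\in\Sing(X_0/X)$, choose $N$ with $N_p$ not perfect over $\cO_{X_0,p}$ and with $\pd N$ finite and minimal. By Lemma \ref{ample} there is a surjection $E_0\to i_*N$ from a vector bundle. Put $N':=\Ker(i^*E_0\to N)$. Then $N'_p$ is not perfect either. Since $W$ is a non-zero-divisor, $\pd i^*E_0\le1$, and so $\pd N'\leq\max\{1,\pd N-1\}$. Minimality forces $\pd N\leq1$.

Therefore $E_1:=\Ker(E_0\to i_*N)$ is a vector bundle. Let $\varphi_1$ be its inclusion into $E_0$. As $W$ kills $i_*N$, the map $W\colon E_0\to E_0\otimes L$ factors through a map $\varphi_0\colon E_0\to E_1\otimes L$. This defines a matrix factorization $E$ with $N_E=N$, and $p\in\Supp(E)$ by \eqref{perf}.
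\end{proof}

\section{Koszul nilpotence}\label{sec:nil}

The first lemma produces null-homotopies over a local ring.

\begin{lem}\label{koszul}
Let $K$ be the Koszul complex on $x_1,\dots,x_r\in\cO_{X,p}$, and let $I=(x_1,\dots,x_r)$. If $u$ is a composite of $r+1$ morphisms that are $I$-small, then $\id_K\otimes u$ is null-homotopic.
\end{lem}

\begin{proof}
Write $K=\bigwedge(e_1,\dots,e_r)$ with $\partial e_j=x_j$. Left multiplication $\varepsilon_j$ by $e_j$ satisfies $\partial\varepsilon_j+\varepsilon_j\partial=x_j$. A morphism $v$ with entries in $I$ can be written as $v=\sum_jx_jv_j$, where the $v_j$ are maps of degree $0$ that need not commute with $d$. The Leibniz rule gives
\[
D\Bigl(\sum_j\varepsilon_j\otimes v_j\Bigr)=\id_K\otimes v-\sum_j\varepsilon_j\otimes Dv_j.
\]
So $\id_K\otimes v$ is homotopic to the morphism $\sum_j\varepsilon_j\otimes Dv_j$, which raises the exterior degree by one. A composite of $r+1$ such morphisms is zero, because $\bigwedge^{r+1}=0$.
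\end{proof}

The second lemma passes from the local ring to $X$ by clearing a denominator.

\begin{lem}\label{denominator}
Let $u\colon G\to G'$ be a morphism in $\MF(X,L,W)$ such that $u_p$ is null-homotopic. Then there are a line bundle $M$ and a map $t\colon M\to\cO_X$ with $t(p)\neq0$ such that the composite
\[
M\otimes G\xrightarrow{\,t\otimes\id\,}G\xrightarrow{\ u\ }G'
\]
is null-homotopic on $X$.
\end{lem}

\begin{proof}
Let $N\subseteq\cO_X\oplus\sHom^{-1}(G,G')$ be the coherent sheaf of pairs $(a,h)$ with $au=Dh$. By assumption, the first projection $N\to\cO_X$ is surjective at $p$. By Lemma \ref{ample}, there is thus a map $(t,h)\colon M\to N$ from a line bundle with $t(p)\neq0$. Viewed as a map $M\otimes G\to G'$ of degree $-1$, the component $h$ is the required homotopy.
\end{proof}

\section{Classification of thick submodules}\label{sec:class}

Let $\cT$ be a thick $\otimes$-submodule of $\DMF(X,L,W)$.

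\begin{lem}\label{step}
Let $p\in\tau(\cT)$. For every $E\in\MF(X,L,W)$ there is a morphism $u\colon E\to E'$ in $\MF(X,L,W)$ such that $\Cone(u)\in\cT$ and $u_p$ is $\m_p$-small.
\end{lem}

\begin{proof}
Choose $F\in\cT$ with $p\in\Supp(F)$. After a shift we may assume $H^0(F(p))\neq0$. Let $u$ be the canonical map in
\[
\sHom(F,E)\otimes F\xrightarrow{\ \ev\ }E\xrightarrow{\ u\ }E':=\Cone(\ev).
\]
Then $\Cone(u)\cong(\sHom(F,E)\otimes F)[1]$ lies in $\cT$.

Since $H^0(F(p))\ne0$, there are a cycle $f\in F(p)$ of degree $0$ and a morphism $\lambda\colon F(p)\to\cA(p)$ with $\lambda(f)=1$. The morphism $e\mapsto(\lambda(-)e)\otimes f$ is a right inverse of $\ev(p)$. As $u\circ\ev$ is null-homotopic, so is $u(p)$. Now apply Lemma \ref{fiber}(1).
\end{proof}

\begin{prop}\label{key}
If $\Supp(E)\subseteq\tau(\cT)$, then $E\in\cT$.
\end{prop}

\begin{proof}
Suppose that $E\notin\cT$. Then there are lists $\bs$ with $K(\bs)\otimes E\notin\cT$, for instance the empty list. As $X$ is Noetherian, we can choose such a list $\bs=(s_1,\dots,s_r)$ with $Z(\bs)$ minimal. Put $K:=K(\bs)$. By Lemma \ref{lists}(2), $Z(\bs)\ne\emptyset$. Let $p$ be the generic point of an irreducible component of $Z(\bs)$. The ideal $I\subseteq\cO_{X,p}$ generated by the germs of the $s_j$ has radical $\m_p$, so $\m_p^n\subseteq I$ for some $n\geq1$.

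There is a sequence of morphisms
\[
E=E^{(0)}\longrightarrow E^{(1)}\longrightarrow\cdots\longrightarrow E^{(n(r+1))}=:E',
\]
each of which has its cone in $\cT$ and is $\m_p$-small at $p$. If $p\in\tau(\cT)$, it is obtained by iterating Lemma \ref{step}. Otherwise $E_p$ is contractible, and we take identity maps. Let $u\colon E\to E'$ be the composite. Grouping the factors into blocks of $n$ shows that $u_p$ is a composite of $r+1$ morphisms that are $I$-small. By Lemma \ref{koszul}, $(\id_K\otimes u)_p$ is null-homotopic. By Lemma \ref{denominator}, there is $t\colon M\to\cO_X$ with $t(p)\neq0$ such that the composite
\begin{equation}\label{zero}
M\otimes K\otimes E\xrightarrow{\ t\otimes\id\ }K\otimes E\xrightarrow{\ \id_K\otimes u\ }K\otimes E'
\end{equation}
is null-homotopic.

Both arrows in \eqref{zero} become invertible in the Verdier quotient $\DMF(X,L,W)/\cT$. The first has cone $K(t,\bs)\otimes E$, which lies in $\cT$ by minimality, since $Z(t,\bs)\subseteq Z(\bs)\setminus\{p\}$. The second is a composite of morphisms with cones in $K\otimes\cT\subseteq\cT$. As \eqref{zero} is both zero and invertible, $K\otimes E$ is zero in the quotient. Since $\cT$ is thick, this means $K\otimes E\in\cT$, a contradiction.
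\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{sing} and Lemma \ref{fiber}(2), $\Sing(X_0/X)$ is the union of the supports, and these are closed in $X$. So $\tau$ is well defined, and a point of $\Sing(X_0/X)$ has the same closure in $\Sing(X_0/X)$ as in $X$. We saw after \eqref{kunneth} that $\sigma$ is well defined. The inclusions $\cT\subseteq\sigma(\tau(\cT))$ and $\tau(\sigma(Y))\subseteq Y$ are clear, and the first is an equality by Proposition \ref{key}.

Let $Y$ be a union of closed subsets of $\Sing(X_0/X)$, and let $p\in Y$. By Proposition \ref{sing} there is $E$ with $p\in\Supp(E)$. By Lemma \ref{lists}(1) there is a list $\bs$ with $\Supp(K(\bs))=\overline{\{p\}}$. Then \eqref{kunneth} gives
\[
\Supp(K(\bs)\otimes E)=\overline{\{p\}}\subseteq Y.
\]
Hence $p\in\tau(\sigma(Y))$, and $\tau(\sigma(Y))=Y$.
\end{proof}

\begin{cor}[{cf.\ \cite[Corollary 1.2]{hir}}]\label{generator}
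Under the hypotheses of Theorem \ref{main}, the supports of objects are exactly the subsets of $\Sing(X_0/X)$ that are closed in $X$. The category $\DMF(X,L,W)$ is generated by one object as a thick $\otimes$-submodule if and only if $\Sing(X_0/X)$ is closed.
\end{cor}

\begin{proof}
Irreducible closed subsets were realized as supports in the preceding proof, and finite direct sums give the others. By Proposition \ref{key}, the thick $\otimes$-submodule generated by $G$ is $\sigma(\Supp(G))$. This is the whole category exactly when $\Supp(G)=\Sing(X_0/X)$.
\end{proof}

\begin{rem}
The hypothesis on $W$ entered only through Proposition \ref{sing}. So Theorem \ref{main} holds for every section $W$, once $\Sing(X_0/X)$ is replaced by the union of all supports. For $W=0$ this union is $X$.
\end{rem}

\section{The tensor structure and its spectrum}\label{sec:spc}

We finish with the application to Balmer's spectrum \cite{bal}, considered by Yu \cite{yu} and Hirano \cite[Section 6]{hir}. Keep the hypotheses of Theorem \ref{main}, and assume that $2$ is invertible on $X$. For $E,F\in\MF(X,L,W)$, let $E\otimes^{\frac12}F\in\MF(X,L,W)$ be obtained from $E\otimes F$ by dividing $\varphi_0$ by $2$.

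A proper thick subcategory $\cP\subset\DMF(X,L,W)$ is \emph{prime} if $E\otimes^{\frac12}F\in\cP$ holds exactly when $E\in\cP$ or $F\in\cP$. The primes form the space $\Spc(\DMF(X,L,W),\otimes^{\frac12})$. Its closed sets are the sets $\{\cP\mid\cP\cap\cS=\emptyset\}$, where $\cS$ is a family of objects.

\begin{cor}\label{spectrum}
The assignment $p\mapsto\cP_p:=\{E\mid p\notin\Supp(E)\}$ is a homeomorphism
\[
\Sing(X_0/X)\xrightarrow{\ \sim\ }\Spc(\DMF(X,L,W),\otimes^{\frac12}),
\]
where a proper subset of $\Sing(X_0/X)$ is declared closed if it is closed in $X$. When $\Sing(X_0/X)$ is closed in $X$, this is the subspace topology.
\end{cor}

\begin{proof}
As in \eqref{kunneth}, we have $\Supp(E\otimes^{\frac12}F)=\Supp(E)\cap\Supp(F)$. With Corollary \ref{generator}, this shows that the $\cP_p$ are pairwise distinct primes.

Let $\cP$ be any prime. For $C\in\MF(X,L,0)$ and $E\in\cP$, we have
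\[
(C\otimes E)\otimes^{\frac12}(C\otimes E)\cong(C\otimes C\otimes E)\otimes^{\frac12}E\in\cP,
\]
so $\cP$ is a $\otimes$-submodule, as observed in \cite{hir}. Choose $G\notin\cP$ with minimal support. By Proposition \ref{key} there is a point $p\in\Supp(G)\setminus\tau(\cP)$, and then $\cP\subseteq\cP_p$. If $F\notin\cP$, then $G\otimes^{\frac12}F\notin\cP$, so minimality gives $p\in\Supp(G)\subseteq\Supp(F)$. Thus $\cP=\cP_p$.

Under this bijection, the closed set defined by $\cS$ corresponds to the intersection of the supports of the objects of $\cS$, which is the whole space if $\cS$ is empty. Corollary \ref{generator} now identifies the topology.
\end{proof}

\begin{rem}
When $\Sing(X_0/X)$ is not closed, \cite[Theorem 1.3]{hir} should be read with the topology above. For $X=\Spec\mathbb C[x,y,z,w]/(xy-zw)$ and $W=w$, the relative singular locus consists of the closed points $(0,0,a,0)$ with $a\neq0$ \cite[Example 3.11]{hir}. For the disjoint union of two copies of this model, the locus is disconnected in the subspace topology. The spectrum, however, is an infinite set with the cofinite topology, and so it is connected.
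\end{rem}

\end{document}
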